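\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{nt}[thm]{Notation}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ot}{\otimes}
\newcommand{\ICM}{\mathrm{IC}(M)}
\newcommand{\Sph}{\mathrm{Sph}}
\newcommand{\Ad}{\mathrm{Ad}}

\title{A Plancherel--Godement Theorem\\ for Arbitrary Closed Quantum Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

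\begin{document}
\maketitle

\begin{abstract}
We prove a Plancherel--Godement theorem for the quotient of a second countable locally compact quantum group by any closed quantum subgroup, and for any coideal with an invariant weight. No unimodularity, compactness or regularity is assumed. The multiplicity spaces consist of generalized vectors on which the subgroup acts by the square root of a relative modular element. For compact subgroups and idempotent states we express the transform through Duflo--Moore operators, and we show that a quantum Gelfand pair is always unimodular.
\end{abstract}

\section{Introduction}

Let $G$ be a locally compact group with a closed subgroup $H$. If $H$ is compact and $(G,H)$ is a Gelfand pair, the Plancherel--Godement theorem decomposes $L^2(G/H)$ over the irreducible representations that have an $H$-fixed vector, see \cite[Chapter 6]{Dij}. If $H$ is not compact, the representations that occur may have no fixed vectors at all, and distribution vectors take their place. For Lie groups this form of the theorem is due to Penney \cite{Pen}, see also Bernstein \cite{Ber}. It is the starting point of Thomas' theory of generalized Gelfand pairs \cite{Tho}.

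Spherical functions on quantum groups were first studied by Hopf algebraic methods, see for instance \cite{Koo,Vai}. For the locally compact quantum groups of Kustermans and Vaes \cite{KV1,KV2}, Desmedt \cite{Des} decomposed the regular corepresentation. Building on this, Caspers \cite[Theorem~7.1]{Cas} obtained a Plancherel--Godement theorem under four hypotheses: the subgroup is compact, the quantum group is unimodular, the bi-invariant part of the dual is of type~I, and the universal duals are separable.

Several related results are known. Salmi and Skalski \cite{SS} showed that the conditional expectations of an idempotent state preserve both Haar weights, without unimodularity. For non-compact subgroups, the quasi-regular corepresentation exists by work of Vaes \cite{Vae} and Kustermans \cite{KusInd}; invariant weights and states on the quotient are studied in \cite{KusInd,BCV}. Rivet \cite{Riv} made induction explicit for bornological quantum groups, which come with an algebra of test functions. See also \cite{Kra} on standard implementations and \cite{AV} on quantum hypergroups. We know of no Plancherel--Godement theorem for a non-compact subgroup of a general locally compact quantum group.

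Here we prove such a theorem (Theorem \ref{ThmPG}). It holds for every closed quantum subgroup of every quantum group with separable predual, whether or not the quotient has an invariant weight. It also holds for every coideal with an invariant weight. The decomposition into spherical generalized vectors exists without a type~I hypothesis. In the type~I case it can be taken over the irreducible classes, and is then unique. Type~I is automatic if the spaces of spherical vectors are finite dimensional.

If the left Haar weight is semi-finite on the coideal, we compute the multiplicity spaces and the transform (Theorem \ref{ThmExplicit}). This covers compact subgroups of non-unimodular quantum groups, idempotent states, and the coideals behind Koornwinder's $(\sigma,\tau)$-spherical elements \cite{Koo}, which were left aside in \cite{Cas}. Caspers' theorem is a special case. We also prove that the commutativity condition of a Gelfand pair implies unimodularity (Corollary \ref{CorGelfand}).

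Given \cite{SS}, the explicit part follows by Desmedt's method. The main work is the non-compact case. As in \cite{Pen,Ber}, the plan is to disintegrate the Dirac distribution at the base point of $G/H$. A general quantum group, however, has no known analogue of $C_c(G)$, and the base point is not a normal functional. We construct the Dirac distribution from the operator valued weight that integrates over the subgroup.

Three restrictions remain. Separability is kept, except for Gelfand pairs. Coideals that neither come from a subgroup nor have an invariant weight are not treated. Finally, we do not single out one space of test functions; the theorem holds for all countably generated ones. For Lie groups a suitable choice gives back Penney's theorem.

\subsection*{Structure of the paper}

Section \ref{SectPrel} collects the results that we quote. Section \ref{SectHom} introduces the two kinds of homogeneous spaces and constructs the Dirac distribution when there is an invariant weight. Section \ref{SectInt} constructs it for closed quantum subgroups. Spherical generalized vectors are defined and disintegrated in Section \ref{SectSph}. The main theorems are in Section \ref{SectPG}, and Section \ref{SectEx} contains examples.

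\section{Preliminaries and notation}\label{SectPrel}

Inner products are linear in the first variable, and $\omega_{v,w}(x)=\langle xv,w\rangle$. We abbreviate normal, semi-finite, faithful to n.s.f.\ and use \cite{Tak} for modular theory.

For a von Neumann algebra $A$, let $L^2(A)$ be its standard form and $J_A$ the modular conjugation. The GNS-map $\Lambda_\theta$ of an n.s.f.\ weight $\theta$ is always realized in $L^2(A)$. For $a,x\in\fn_\theta$ and $c$ analytic,
\begin{equation}\label{EqnRight}
xJ_A\Lambda_\theta(a)=J_AaJ_A\Lambda_\theta(x),\qquad \Lambda_\theta(xc)=J_A\sigma^\theta_{i/2}(c)^*J_A\Lambda_\theta(x).
\end{equation}
Let $\cI_\theta$ be the set of $\omega\in A_*$ for which there is a vector $\xi_\theta(\omega)$ with $\omega(x^*)=\langle\xi_\theta(\omega),\Lambda_\theta(x)\rangle$ for all $x\in\fn_\theta$. The map $\xi_\theta$ is injective, and (\ref{EqnRight}) gives
\begin{equation}\label{EqnXi}
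\xi_\theta\big(\omega_{\eta,J_A\Lambda_\theta(a)}\big)=J_Aa^*J_A\eta,\qquad a\in\fn_\theta,\ \eta\in L^2(A).
\end{equation}
So $\cI_\theta$ is dense in $A_*$ and $\xi_\theta$ has dense range.

\subsection*{Quantum groups}

Let $(M,\Delta)$ be a locally compact quantum group \cite{KV1,KV2} with left and right Haar weights $\varphi$ and $\psi=\varphi_\delta$ and scaling group $\tau$. We write $\cH,J,\Lambda,\sigma,\cI,\xi$ for the objects attached to $\varphi$. The left and right regular corepresentations are $W$ and $V$:
\[
(\omega\ot\iota)(W^*)\Lambda(x)=\Lambda((\omega\ot\iota)\Delta(x)),\qquad
(\iota\ot\omega)(V)\Lambda_\psi(x)=\Lambda_\psi((\iota\ot\omega)\Delta(x)).
\]
The predual $M_*$ is an algebra for $\omega_1*\omega_2=(\omega_1\ot\omega_2)\Delta$. The injective homomorphism $\lambda(\omega)=(\omega\ot\iota)(W)$ has $\sigma$-weakly dense range in the dual $\hat M$. The dual weight $\hat\varphi$ has a GNS-map $\hat\Lambda$ with core $\lambda(\cI)$, and
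\begin{equation}\label{EqnDual}
\hat\Lambda(\lambda(\omega))=\xi(\omega)\quad(\omega\in\cI),\qquad
\hat\sigma_t(\lambda(\omega))=\lambda\big(\omega(\delta^{-it}\tau_{-t}(\,\cdot\,))\big)\quad(\omega\in M_*).
\end{equation}
We also use that $M\cap\hat M'=\mathbb{C}$, that $\Delta(x)=1\ot x$ only for scalar $x$, and that
\begin{equation}\label{EqnMod}
\Delta(\delta)=\delta\ot\delta,\qquad \hat J\delta\hat J=\delta^{-1},\qquad
\sigma^\psi_t=\Ad(\delta^{it})\sigma_t,\qquad \Delta\sigma^\psi_t=(\sigma^\psi_t\ot\tau_{-t})\Delta.
\end{equation}

Unless stated otherwise, \emph{$M_*$ is separable}. This is equivalent to separability of the universal dual $\hat M_u$, which is assumed in \cite{Cas}. We fix an orthonormal basis $(e_k)$ of $\cH$ and put $x_{v,w}=(\omega_{v,w}\ot\iota)\Delta(x)$. Then
\begin{equation}\label{EqnSlices}
\sum_k x_{v,e_k}^*x_{v,e_k}=(\omega_{v,v}\ot\iota)\Delta(x^*x).
\end{equation}

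\subsection*{Corepresentations}

A corepresentation is a unitary $U\in M\ot B(\cH_U)$ with $(\Delta\ot\iota)(U)=U_{13}U_{23}$. It makes $\cH_U$ an $M_*$-module through the contractive map $\pi_U(\omega)=(\omega\ot\iota)(U)$. We call $U$ type~I if $\pi_U(M_*)''$ is of type~I. The set of irreducible classes is $\ICM$, and $B_2$ denotes the Hilbert--Schmidt operators.

Corepresentations correspond to non-degenerate representations of $\hat M_u$ \cite{KusUni}. Hence \cite[Sections 7.3, 8.4--8.6]{Dix} gives the following for a corepresentation $X$ on a separable space.
\begin{enumerate}
\item[(D1)] Every maximal Abelian $*$-subalgebra of $\pi_X(M_*)'$ is the diagonal algebra of a decomposition of $X$ into irreducibles over a standard probability space.
\item[(D2)] Let $X$ be of type I. There are a standard measure $\mu$ on $\ICM$, measurable fields of representatives $U$ and of non-zero Hilbert spaces $\cK_U$, and a unitary from $\cH_X$ onto $\int^\oplus B_2(\cK_U,\cH_U)\,d\mu(U)$. This unitary turns $\pi_X(\omega)$ into left multiplication by $(\pi_U(\omega))_U$, and $\pi_X(M_*)''$ into $\int^\oplus B(\cH_U)\,d\mu(U)$. We call this a central decomposition. The class of $\mu$ is unique. Two central decompositions with the same measure and representatives differ by a field of unitaries between the spaces $\cK_U$.
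\end{enumerate}

\subsection*{Operator valued weights}

Let $B\subseteq A$ have separable preduals, and let $T$ be an n.s.f.\ operator valued weight from $A$ to $B$ \cite{Haa}. The left ideal $\fn_T=\{a\mid T(a^*a)\text{ is bounded}\}$ is $\sigma$-weakly dense in $A$. The elements $T(a^*a)$, $a\in\fn_T$, span a $\sigma$-weakly dense ideal of $B$. As in \cite{EN}, each $a\in\fn_T$ defines a bounded operator $\Lambda_T(a):L^2(B)\to L^2(A)$ by
\[
\Lambda_T(a)\Lambda_\theta(b)=\Lambda_{\theta T}(ab),\qquad b\in\fn_\theta.
\]
It satisfies $\Lambda_T(a)^*\Lambda_T(a)=T(a^*a)$ and $\Lambda_T(xab)=x\Lambda_T(a)b$ for $x\in A$, $b\in B$.

This operator does not depend on the n.s.f.\ weight $\theta$ on $B$. Indeed, if $\theta_1\le\theta_2$, then $\Lambda_{\theta_1}(b)=\Lambda_{\theta_2}(bc)$ with $c=[D\theta_1:D\theta_2]_{-i/2}$. The same $c$ serves for $\theta_1T\le\theta_2T$, because the two cocycles agree. An arbitrary $\theta$ is compared with a faithful normal state through their sum.

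Put $\Lambda_T'(a)=J_A\Lambda_T(a)J_B$. Then
\begin{equation}\label{EqnComm}
x\Lambda_T'(a)=J_AaJ_A\Lambda_T(x),\qquad b\Lambda_T'(a)=\Lambda_T'(a)b,\qquad a,x\in\fn_T,\ b\in B.
\end{equation}
By (\ref{EqnRight}), the first identity holds on $\Lambda_\theta(1)$ for every faithful normal state $\theta$, and these vectors are total. The second follows on replacing $x$ by $xb$.

\subsection*{Crossed products}

A (left) coideal is a von Neumann subalgebra $A\subseteq M$ with $\Delta(A)\subseteq M\ot A$. Its crossed product is $\tilde A=(\Delta(A)\cup\hat M\ot1)''$. The dual action $\hat\alpha$ fixes $\Delta(A)$ and restricts to $\hat\Delta^{\rm op}$ on $\hat M$. We need three facts from \cite[Theorems 2.6, 2.7, Sections 3, 4]{Vae}.
\begin{enumerate}
\item[(C1)] $\tilde A=\{z\in B(\cH)\ot A\mid(\iota\ot\Delta)(z)=V_{12}z_{13}V_{12}^*\}$.
\item[(C2)] The dual weight $\tilde\theta=\theta\Delta^{-1}(\hat\varphi\ot\iota)\hat\alpha$ of an n.s.f.\ weight $\theta$ has a GNS-map into $\cH\ot L^2(A)$ with
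\[
\tilde\Lambda_\theta((y\ot1)\Delta(x))=\hat\Lambda(y)\ot\Lambda_\theta(x),\qquad y\in\fn_{\hat\varphi},\ x\in\fn_\theta.
\]
These elements span a core. We denote the modular conjugation by $\tilde J_A$.
\item[(C3)] $X_A=(\hat J\ot J_A)\tilde J_A$ is a corepresentation that does not depend on $\theta$, and $\Delta(x)=X_A^*(1\ot x)X_A$. Its adjoint is called the canonical implementation.
\end{enumerate}
Moreover $X_M=W$, for instance by \cite[Theorem 5.1]{KKS} for the opposite quantum group.

\section{Homogeneous spaces}\label{SectHom}

\begin{nt}\label{NtQ}
We fix a coideal $Q\subseteq M$ of one of the following kinds. If both descriptions apply, either may be used.
\begin{enumerate}
\item[(W)] $Q$ has an n.s.f.\ weight $\theta$ with $\theta((\omega\ot\iota)\Delta(x))=\omega(1)\theta(x)$ for $\omega\in M_*^+$ and $x\in\mathfrak m_\theta^+$.
\item[(S)] $Q$ is the quotient by a closed quantum subgroup $(M_1,\Delta_1)$. As in \cite{Cas}, the subgroup is given by an injective normal unital $*$-homomorphism $\hat\pi:\hat M_1\to\hat M$ that respects the comultiplications. It acts on the right by $\beta:M\to M\ot M_1$, where $(\beta\ot\iota)(W)=W_{13}((\iota\ot\hat\pi)(W_1))_{23}$, and $Q=\{x\mid\beta(x)=x\ot1\}$.
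\end{enumerate}
\end{nt}

In both cases we define a quasi-regular corepresentation $X$ on $L^2(Q)$, a left ideal $\cJ\subseteq M_*$ and a module map $\Xi:\cJ\to L^2(Q)$. Classically, $\Xi(f)$ is the convolution of $f$ with the Dirac distribution at the base point.

\subsection*{Coideals with an invariant weight}

In case (W), invariance and (\ref{EqnSlices}) show that
\[
X^*(v\ot\Lambda_\theta(x))=\sum_ke_k\ot\Lambda_\theta(x_{v,e_k})
\]
defines an isometry in $M\ot B(L^2(Q))$. Coassociativity gives $(\Delta\ot\iota)(X)=X_{13}X_{23}$. We put
\[
\cJ=\{\omega\in M_*\mid\omega|_Q\in\cI_\theta\},\qquad\Xi(\omega)=\xi_\theta(\omega|_Q).
\]

\begin{prop}\label{PropW}
In case {\rm(W)}, $X$ is unitary, $\cJ$ is a dense left ideal of $M_*$, and $\Xi$ has dense range. Moreover $\Xi(\kappa*\omega)=\pi_X(\kappa)\Xi(\omega)$ for $\kappa\in M_*$ and $\omega\in\cJ$.
\end{prop}

\begin{proof}
Unitarity is a general fact \cite{BDS}; we include the argument. Let $e=X^*X$. Since $W_{12}^*X_{23}^*=X_{23}^*X_{13}^*W_{12}^*$, the range of $X^*$ is invariant under $\hat M\ot1$. As $M\cap\hat M'=\mathbb C$, we get $e\in1\ot B(L^2(Q))$. Applying $\Delta\ot\iota$ to $e$ now gives $e=X^*eX$. Hence $e=XeX^*=1$.

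The restriction map $M_*\to Q_*$ is onto and therefore open, so the density claims follow from (\ref{EqnXi}). Finally, for $x\in\fn_\theta$,
\[
(\kappa*\omega)(x^*)=\langle\Xi(\omega),\Lambda_\theta((\bar\kappa\ot\iota)\Delta(x))\rangle
=\langle\pi_X(\kappa)\Xi(\omega),\Lambda_\theta(x)\rangle.\qedhere
\]
\end{proof}

For $Q=M$ this is the familiar rule $\xi(\kappa*\omega)=\lambda(\kappa)\xi(\omega)$.

\subsection*{Quotients by closed quantum subgroups}

In case (S) we put $X=X_Q$, as in \cite{KusInd,BCV}. Objects of the subgroup carry the index $1$. We have
\begin{equation}\label{EqnBeta}
(\Delta\ot\iota)\beta=(\iota\ot\beta)\Delta,\qquad\beta\tau_t=(\tau_t\ot\tau_{1,t})\beta,
\end{equation}
see \cite[Section 3]{KusInd} and the proof of \cite[Lemma 3.7]{Cas}. The action of a closed quantum subgroup is integrable \cite{KKS}. That is,
\[
T=(\iota\ot\varphi_1)\beta
\]
is an n.s.f.\ operator valued weight from $M$ to $Q$. By (\ref{EqnBeta}),
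\begin{equation}\label{EqnTEq}
T((\omega\ot\iota)\Delta(a^*a))=(\omega\ot\iota)\Delta(T(a^*a)),\qquad a\in\fn_T,\ \omega\in M_*^+.
\end{equation}
In this case $\theta$ denotes a faithful normal state on $Q$, and $\Phi=\theta T$.

By (\ref{EqnBeta}), the unitary $Y=(\delta^{-it}\ot1)\beta(\delta^{it})$ satisfies $(\Delta\ot\iota)(Y)=Y_{23}$, so it lies in $1\ot M_1$. Hence
\[
\beta(\delta^{it})=\delta^{it}\ot\delta_0^{it}
\]
for a positive non-singular group-like operator $\delta_0$ affiliated with $M_1$. This is the restriction of $\delta$ to the subgroup. Each $\Ad(\delta_0^{it})$ is an automorphism of $(M_1,\Delta_1)$. By uniqueness of Haar weights, it scales $\varphi_1$ and fixes $\delta_1$. So $\delta_0$ and $\delta_1$ commute strongly.

\begin{dfn}
The relative modular element $\chi$ is the closure of $\delta_0\delta_1^{-1}$. Let $\cH_1^0$ be the union of the ranges of the projections $1_{[1/n,n]}(\delta_0)1_{[1/n,n]}(\delta_1)$, and let
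\[
\cB=\{\omega_{w,v}\mid w\in\cH_1,\ v\in\cH_1^0\}.
\]
This set is dense in $(M_1)_*$. For $\nu=\omega_{w,v}\in\cB$ and $\omega\in M_*$ we put $\nu(\chi^{1/2})=\langle w,\chi^{1/2}v\rangle$ and $\omega*\nu=(\omega\ot\nu)\beta$.
\end{dfn}

\section{Integration along a closed quantum subgroup}\label{SectInt}

Throughout this section we are in case (S). We first integrate vectors of $\cH$ along the cosets.

\begin{dfn}
Put
\[
\cS=\{Ja^*J\eta\mid a\in\fn_T,\ \eta\in\cH\},\qquad F(Ja^*J\eta)=\Lambda_T'(a)^*\eta\in L^2(Q).
\]
\end{dfn}

\begin{lem}\label{LemSums}
$\cS$ is a linear subspace and $F$ is well defined and linear. Suppose that $\sum_ka_k^*a_k$ converges strongly in $M$, that $T(\sum_ka_k^*a_k)$ is bounded, and that $\sum_k\|\eta_k\|^2<\infty$. Then
\[
\sum_kJa_k^*J\eta_k\in\cS,\qquad F\Big(\sum_kJa_k^*J\eta_k\Big)=\sum_k\Lambda_T'(a_k)^*\eta_k.
\]
\end{lem}

\begin{proof}
Let $a=(\sum a_k^*a_k)^{1/2}\in\fn_T$, with support $s$. Write $a_k=v_ka$ with $v_k\in Ms$ and $\sum v_k^*v_k=s$. Then $\eta=\sum Jv_k^*J\eta_k$ converges in $JsJ\cH$. Since $\Lambda_T'(a_k)=Jv_kJ\Lambda_T'(a)$, we get
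\[
\sum_kJa_k^*J\eta_k=JaJ\eta,\qquad\sum_k\Lambda_T'(a_k)^*\eta_k=\Lambda_T'(a)^*\eta.
\]
The operator $JaJ$ is injective on $JsJ\cH$. So if the first sum vanishes, then $\eta=0$ and the second sum vanishes too. For sums of two terms this gives the first claim. The displayed formulas then give the second.
\end{proof}

There is a second description of $F$. Let $\zeta=Ja^*J\eta\in\cS$. By (\ref{EqnXi}), $\omega_\zeta:=\omega_{\eta,J\Lambda_\Phi(a)}$ is the unique element of $\cI_\Phi$ with $\xi_\Phi(\omega_\zeta)=\zeta$. Since $J\Lambda_\Phi(a)=\Lambda_T'(a)\Lambda_\theta(1)$, equation (\ref{EqnComm}) gives
\begin{equation}\label{EqnF}
\omega_\zeta(b^*)=\langle F\zeta,\Lambda_\theta(b)\rangle,\qquad b\in Q.
\end{equation}

\subsection*{Left translations}

\begin{lem}\label{LemL}
For $a\in\fn_T$ there is a bounded operator $L_a:\cH\ot L^2(Q)\to\cH\ot\cH$ such that
\[
(\omega_{v,w}\ot\iota)(L_a)=\Lambda_T(a_{v,w})\quad(v,w\in\cH),\qquad\tilde J_ML_a\tilde J_Q=1\ot\Lambda_T'(a).
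\]
\end{lem}

\begin{proof}
By (\ref{EqnSlices}) and (\ref{EqnTEq}), we have $a_{v,w}\in\fn_T$ and $\|\Lambda_T(a_{v,w})\|\le\|v\|\|w\|\|\Lambda_T(a)\|$.

By (\ref{EqnBeta}), $\iota\ot\beta$ restricts to a right action $\tilde\beta$ of $M_1$ on $\tilde M$. Its fixed point algebra is $\tilde M\cap(B(\cH)\ot Q)$, which equals $\tilde Q$ by (C1). The operator valued weight $\tilde T=(\iota\ot\varphi_1)\tilde\beta$ from $\tilde M$ to $\tilde Q$ satisfies $\tilde T\Delta=\Delta T$, so it is n.s.f. One checks on generators that $\tilde\beta$ commutes with $\hat\alpha$. By Fubini's theorem for normal weights, $\tilde T$ then commutes with $(\hat\varphi\ot\iota)\hat\alpha$. Hence $\tilde\Phi=\tilde\theta\tilde T$. Using the GNS-maps of (C2), we define
\[
L_a=\Lambda_{\tilde T}(\Delta(a)).
\]

Let $c$ be in the Tomita algebra of $\Phi$, and put $c'=J\sigma^\Phi_{i/2}(c)^*J$. The identity $\tilde\Lambda_\Phi(z\Delta(c))=(1\ot c')\tilde\Lambda_\Phi(z)$ holds on the core in (C2), hence for all $z\in\fn_{\tilde\Phi}$. For $v=\hat\Lambda(y)$ and $b\in Q$ it gives
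\begin{align*}
(1\ot c')L_a(v\ot\Lambda_\theta(b))&=\tilde\Lambda_\Phi\big(\Delta(a)(y\ot1)\Delta(bc)\big)=\Delta(a)(v\ot\Lambda_\Phi(bc))\\
&=\sum_ke_k\ot\Lambda_\Phi(a_{v,e_k}bc)=\sum_ke_k\ot c'\Lambda_T(a_{v,e_k})\Lambda_\theta(b).
\end{align*}
The elements $c'$ are $\sigma$-weakly dense in $M'$. This proves the first formula for $v\in\hat\Lambda(\fn_{\hat\varphi})$, and by continuity for all $v$.

By (C3), $\tilde J_M\Delta(a)\tilde J_M=1\ot JaJ$. Let $x\in\fn_T$. We apply (\ref{EqnComm}) first to $\tilde T$ and then, slice by slice, to $T$:
\[
\Delta(x)\tilde J_ML_a\tilde J_Q=(1\ot JaJ)L_x=\Delta(x)(1\ot\Lambda_T'(a)).
\]
Letting $x$ tend $\sigma$-weakly to $1$ gives the second formula.
\end{proof}

\begin{prop}\label{PropLeft}
For $\kappa\in M_*$ we have $\lambda(\kappa)\cS\subseteq\cS$ and $F\lambda(\kappa)=\pi_X(\kappa)F$ on $\cS$.
\end{prop}

\begin{proof}
Let $a\in\fn_T$. By (C3), the equality $X_M=W$ and Lemma \ref{LemL},
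\begin{align*}
W(1\ot Ja^*J)&=(\hat J\ot J)\Delta(a)^*(\hat J\ot J)W,\\
X(1\ot\Lambda_T'(a)^*)&=(\hat J\ot J_Q)L_a^*(\hat J\ot J)W.
\end{align*}
Write $\kappa=\omega_{v,w}$ and $W(v\ot\eta)=\sum_k\hat Je_k\ot\eta_k$, and put $a_k=a_{\hat Jw,e_k}$. Apply both identities to $v\ot\eta$ and pair the first leg with $w$. This gives
\[
\lambda(\kappa)Ja^*J\eta=\sum_kJa_k^*J\eta_k,\qquad
\pi_X(\kappa)\Lambda_T'(a)^*\eta=\sum_k\Lambda_T'(a_k)^*\eta_k.
\]
Lemma \ref{LemSums} applies by (\ref{EqnSlices}) and (\ref{EqnTEq}).
\end{proof}

\subsection*{Right translations}

Let $V_\beta\in B(\cH)\ot M_1$ be the canonical implementation of $\beta$, obtained from \cite{Vae} by viewing $\beta$ as a left action of $(M_1,\Delta_1^{\rm op})$. It satisfies
\begin{equation}\label{EqnV}
\beta(x)=V_\beta(x\ot1)V_\beta^*,\qquad V_\beta^*=(J\ot\hat J_1)V_\beta(J\ot\hat J_1).
\end{equation}
The next lemma is assembled from known results. See \cite{Kra} for a general study of relatively invariant weights.

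\begin{lem}\label{LemRel}
Let $(\Psi,\rho)$ be $(\Phi,\delta_1)$ or $(\varphi,\delta_0)$. For $\omega\in\cI_\Psi$, $v\in\cH_1^0$ and $w\in\cH_1$, we have $\omega*\omega_{w,v}\in\cI_\Psi$ and
\[
\xi_\Psi(\omega*\omega_{w,v})=(\iota\ot\omega_{w,\rho^{1/2}v})(V_\beta^*)\,\xi_\Psi(\omega).
\]
\end{lem}

\begin{proof}
By the definition of $\xi_\Psi$, it suffices to show that for $x\in\fn_\Psi$ the slice $(\iota\ot\omega_{v,w})\beta(x)$ lies in $\fn_\Psi$ and
\begin{equation}\label{EqnRel}
\Lambda_\Psi((\iota\ot\omega_{v,w})\beta(x))=(\iota\ot\omega_{\rho^{1/2}v,w})(V_\beta)\Lambda_\Psi(x).
\end{equation}
For $(\Phi,\delta_1)$ this is \cite[Propositions 2.4, 2.5 and 4.3]{Vae}, since the modular element of $(M_1,\Delta_1^{\rm op})$ is $\delta_1^{-1}$.

Next we prove (\ref{EqnRel}) for $(\psi,1)$. Apply $\psi\ot\iota\ot\iota$ to the first identity in (\ref{EqnBeta}) and use the strong form of invariance \cite[Proposition 3.1]{KV2}. This shows that $\psi$ is $\beta$-invariant. So (\ref{EqnRel}) holds with some isometry $V'$ in place of $V_\beta$. The same identity gives $(\iota\ot\beta)(V)=V_{12}V'_{13}$. Thus $V'$ is the bicharacter of the subgroup, which equals $V_\beta$ by \cite[Theorem 5.1]{KKS}.

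Finally, let $\fn_0$ consist of the $x\in M$ for which $x\delta^{-1/2}$ is bounded with closure $x'\in\fn_\psi$. Since $\varphi=\psi_{\delta^{-1}}$, the space $\fn_0$ is a core for $\Lambda$, and $\Lambda(x)=\Lambda_\psi(x')$ up to a fixed constant of modulus one \cite{VaeRN}. For $x\in\fn_0$ we have $\beta(x)(\delta^{-1/2}\ot\delta_0^{-1/2})\subseteq\beta(x')$. Hence $y=(\iota\ot\omega_{v,w})\beta(x)$ lies in $\fn_0$, with $y'=(\iota\ot\omega_{\delta_0^{1/2}v,w})\beta(x')$. The case $(\psi,1)$ now gives (\ref{EqnRel}) for $(\varphi,\delta_0)$ on $\fn_0$. It extends to $\fn_\varphi$ because $\Lambda$ is closed.
\end{proof}

\subsection*{The Dirac distribution}

We put
\[
\cJ=\{\omega\in\cI\mid\xi(\omega)\in\cS\},\qquad\Xi(\omega)=F\xi(\omega).
\]
Neither depends on the state $\theta$.

\begin{thm}\label{ThmS}
In case {\rm(S)}, $\cJ$ is a dense left ideal of $M_*$ with $\cJ*\cB\subseteq\cJ$, and $\Xi$ has dense range. For $\kappa\in M_*$, $\omega\in\cJ$ and $\nu\in\cB$,
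\[
\Xi(\kappa*\omega)=\pi_X(\kappa)\Xi(\omega),\qquad\Xi(\omega*\nu)=\nu(\chi^{1/2})\,\Xi(\omega).
\]
\end{thm}

\begin{proof}
The claims on left convolution follow from Proposition \ref{PropLeft} and $\xi(\kappa*\omega)=\lambda(\kappa)\xi(\omega)$.

\emph{Right convolution.} Let $\nu=\omega_{w,v}$ and $\zeta=\xi(\omega)=Ja^*J\eta$. Put $v'=\chi^{1/2}v\in\cH_1^0$, so that $\delta_0^{1/2}v=\delta_1^{1/2}v'$. The two cases of Lemma \ref{LemRel} give
\begin{equation}\label{EqnZeta}
\zeta':=\xi(\omega*\nu)=(\iota\ot\omega_{w,\delta_1^{1/2}v'})(V_\beta^*)\zeta=\xi_\Phi(\omega_\zeta*\omega_{w,v'}).
\end{equation}
The vector $u=\hat J_1\delta_1^{1/2}v'$ lies in the domain of $\delta_1^{1/2}$ by (\ref{EqnMod}). Take an orthonormal basis $(f_k)$ of $\cH_1$. Put $a_k=(\iota\ot\omega_{u,f_k})\beta(a)$ and write $V_\beta(J\eta\ot\hat J_1w)=\sum_kJ\eta_k\ot f_k$. By (\ref{EqnV}),
\[
\zeta'=J(\iota\ot\omega_{\hat J_1w,u})(\beta(a)^*V_\beta)J\eta=\sum_kJa_k^*J\eta_k.
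\]
Here $\sum a_k^*a_k=(\iota\ot\omega_{u,u})\beta(a^*a)$. By \cite[Proposition 2.5]{Vae}, applied to all faithful normal states on $Q$, the image of this element under $T$ is $\|\delta_1^{1/2}u\|^2T(a^*a)$. So $\zeta'\in\cS$ by Lemma \ref{LemSums}, that is, $\omega*\nu\in\cJ$.

By (\ref{EqnZeta}) we have $\omega_{\zeta'}=\omega_\zeta*\omega_{w,v'}$. On $Q$ this functional equals $\langle w,v'\rangle\omega_\zeta$. Now (\ref{EqnF}) gives $F\zeta'=\langle w,v'\rangle F\zeta=\nu(\chi^{1/2})F\zeta$.

\emph{Density of $\cJ$.} From (\ref{EqnMod}) and (\ref{EqnBeta}) we get $(\Delta\ot\iota)\beta\sigma_t^\psi=(\Delta\sigma_t^\psi\ot\tau_{1,-t})\beta$. Therefore
\[
\beta\sigma_t=\big(\sigma_t\ot\Ad(\delta_0^{-it})\tau_{1,-t}\big)\beta.
\]
Both one-parameter groups in the second leg scale $\varphi_1$. So $T\sigma_t=r^t\sigma_tT$ for some $r>0$.

Let $g(t)=\pi^{-1/2}e^{-t^2}$, and for $a\in\fn_T$ put $a^g=\int g(t)\sigma_t(a)\,dt$. This element is analytic for $\sigma$. It lies in $\fn_T$, because $(a^g)^*a^g\le\int g(t)\sigma_t(a^*a)\,dt$ and $\int g(t)r^t\,dt<\infty$. Hence $xa^g\in\fn_\varphi\cap\fn_T$ for $x\in\fn_\varphi$. By (\ref{EqnXi}),
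\begin{equation}\label{EqnMany}
\omega_{\eta,J\Lambda(xa^g)}\in\cJ,\qquad\Xi(\omega_{\eta,J\Lambda(xa^g)})=\Lambda_T'(xa^g)^*\eta,\qquad\eta\in\cH.
\end{equation}
If $a\to1$ $\sigma$-weakly in $\fn_T$, then $a^g\to1$ and $\sigma_{i/2}(a^g)\to1$ $\sigma$-weakly.

Suppose that $y^*\in M$ is annihilated by $\cJ$. Then (\ref{EqnMany}) and (\ref{EqnRight}) give $y\sigma_{i/2}(a^g)^*J\Lambda(x)=0$ for all $a$ and $x$. Hence $y=0$, and $\cJ$ is dense.

\emph{Density of the range.} Let $\zeta\perp\Xi(\cJ)$. Then $\Lambda_T'(xa^g)\zeta=0$ by (\ref{EqnMany}). By (\ref{EqnComm}), $Jxa^gJ\Lambda_T(c)\zeta=0$ for every $c\in\fn_T$. Since the elements $xa^g$ are $\sigma$-weakly dense in $M$, we get $\Lambda_T(c)\zeta=0$. So $T(c^*c)\zeta=0$ for all $c\in\fn_T$, which forces $\zeta=0$.
\end{proof}

\section{Spherical generalized vectors}\label{SectSph}

From here on the cases (W) and (S) are treated together. Submodules are meant algebraically, and $M_*^1$ is the unitization of $M_*$.

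\begin{dfn}
Let $(\omega_m)$ be a sequence in $\cJ$. The left ideal
\[
\cD=\ker\Xi+\sum_mM_*^1*\omega_m\qquad\text{(finite sums)}
\]
is called a \emph{test space} if $\cD$ is dense in $M_*$ and $\Xi(\cD)$ is dense in $L^2(Q)$.
\end{dfn}

By Proposition \ref{PropW}, Theorem \ref{ThmS} and separability, every countable subset of $\cJ$ lies in a test space. The sum of two test spaces is again a test space.

\begin{dfn}
Fix a test space $\cD$. A \emph{generalized vector} of a corepresentation $U$ is a linear map $v:\cD\to\cH_U$ with $v(\kappa*\omega)=\pi_U(\kappa)v(\omega)$ for all $\kappa\in M_*$. We write $\pi_U(\omega)v$ for $v(\omega)$. We call $v$ \emph{cyclic} if it has dense range, and \emph{spherical} if it vanishes on $\ker\Xi$. The space of spherical generalized vectors is denoted by $\Sph(U)$.
\end{dfn}

Since $\cD$ is dense, $\cH_U$ embeds in the generalized vectors. In case (S), Theorem \ref{ThmS} shows that $\cD*\cB\subseteq\cD$ and that each $v\in\Sph(U)$ satisfies
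\begin{equation}\label{EqnSemiInv}
\pi_U(\omega*\nu)v=\nu(\chi^{1/2})\,\pi_U(\omega)v,\qquad\omega\in\cD,\ \nu\in\cB.
\end{equation}
So the subgroup acts on $v$ by the character $\chi^{1/2}$, and $v$ is invariant if $\delta$ restricts to $\delta_1$. In case (W), $\pi_U(\omega)v$ depends only on $\omega|_Q$. For an ordinary vector $v$, this says that all matrix coefficients $(\iota\ot\omega_{v,w})(U)$ lie in $Q$.

In both cases $\Xi$ is a cyclic element of $\Sph(X)$. A spherical generalized vector is determined by its values on the generators $\omega_m$. The next result replaces the nuclearity arguments of the classical theory.

\begin{prop}\label{PropDis}
Let $U=\int^\oplus_\Omega U_x\,d\mu(x)$ act on a separable space, and let $v\in\Sph(U)$. There are $v_x\in\Sph(U_x)$, unique up to a null set, such that
\[
\pi_U(\omega)v=\int_\Omega^\oplus\pi_{U_x}(\omega)v_x\,d\mu(x)\qquad\text{for all }\omega\in\cD.
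\]
If $v$ is cyclic, then so is almost every $v_x$.
\end{prop}

\begin{proof}
Choose measurable sections $\zeta_m$ that represent $v(\omega_m)$, and put
\[
Z_n=\Big\{(\kappa_1,\dots,\kappa_n)\in(M_*^1)^n\ \Big|\ \sum_{m\le n}\kappa_m*\omega_m\in\ker\Xi\Big\}.
\]
For each element of $Z_n$ we have $\sum_m\pi_{U_x}(\kappa_m)\zeta_m(x)=0$ almost everywhere. The spaces $Z_n$ are separable, and for fixed $x$ this sum is norm continuous in $(\kappa_m)$. So outside a single null set the relation holds for all $n$ and all elements of $Z_n$. For such $x$, the formula
\[
v_x\Big(\omega_0+\sum_m\kappa_m*\omega_m\Big)=\sum_m\pi_{U_x}(\kappa_m)\zeta_m(x),\qquad\omega_0\in\ker\Xi,
\]
defines an element of $\Sph(U_x)$, and the required identity holds. Uniqueness follows by evaluating on the $\omega_m$. If $v$ is cyclic, then $v(\cD)$ contains a dense sequence, and such a sequence is total in almost every fibre.
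\end{proof}

By uniqueness, enlarging the test space extends almost every $v_x$.

\section{The Plancherel--Godement theorem}\label{SectPG}

\begin{thm}[Plancherel--Godement]\label{ThmPG}
Let $(M,\Delta)$ be a locally compact quantum group with separable predual. Let $Q$ be the quotient by a closed quantum subgroup, or a coideal with an invariant weight. Let $\cD$ be any test space.
\begin{enumerate}
\item There are a standard probability space $(\Omega,\mu)$, a measurable field of irreducible corepresentations $U_x$ and non-zero $v_x\in\Sph(U_x)$ such that
\[
\langle\Xi(\omega),\Xi(\omega')\rangle=\int_\Omega\langle\pi_{U_x}(\omega)v_x,\pi_{U_x}(\omega')v_x\rangle\,d\mu(x),\qquad\omega,\omega'\in\cD.
\]
The map $\Xi(\omega)\mapsto(\pi_{U_x}(\omega)v_x)_x$ extends to a unitary equivalence of $X$ with $\int^\oplus_\Omega U_x\,d\mu(x)$.

\item Suppose that $X$ is of type {\rm I}. There are a standard measure $\mu$ on $\ICM$ and a measurable field of non-zero Hilbert spaces $\cK_U\subseteq\Sph(U)$ with the following properties. For $\omega\in\cD$ the operators
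\[
\hat\omega(U):\cK_U\to\cH_U,\qquad v\mapsto\pi_U(\omega)v,
\]
are Hilbert--Schmidt, and
\[
\langle\Xi(\omega),\Xi(\omega')\rangle=\int_{\ICM}{\rm Tr}\big(\hat\omega'(U)^*\hat\omega(U)\big)\,d\mu(U).
\]
The map $\Xi(\omega)\mapsto\hat\omega$ extends to a unitary
\[
\cF:L^2(Q)\to\int^\oplus_{\ICM}B_2(\cK_U,\cH_U)\,d\mu(U),
\]
which is a central decomposition of $X$ in the sense of {\rm(D2)}.

\item In {\rm(2)}, the class of $\mu$ and almost all subspaces $\cK_U\subseteq\Sph(U)$ are unique. Once $\mu$ is fixed, so are their inner products.

\item If $\dim\Sph(U)<\infty$ for every irreducible $U$, then $X$ is of type {\rm I}. If $\dim\Sph(U)\le1$ for every irreducible $U$, then $X$ is multiplicity free and $\cK_U=\Sph(U)$ almost everywhere.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $R=\pi_X(M_*)'$. Decompose $X$ by (D1) along a maximal Abelian $*$-subalgebra $L^\infty(\Omega,\mu)\subseteq R$, and apply Proposition \ref{PropDis} to $\Xi$. Almost every $v_x$ is cyclic, hence non-zero. The unitary of the decomposition is determined by its values on the dense subspace $\Xi(\cD)$.

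(2) Let $\cF$ be any central decomposition, with abstract multiplicity spaces $\cK_U$. Proposition \ref{PropDis}, applied to $\cF\Xi$, gives spherical generalized vectors $v_U:\cD\to B_2(\cK_U,\cH_U)$ with dense range for almost all $U$. For $k\in\cK_U$, the map $\omega\mapsto v_U(\omega)k$ belongs to $\Sph(U)$. It is non-zero if $k\ne0$, since $v_U$ has dense range. This embeds $\cK_U$ linearly in $\Sph(U)$, and under this embedding $v_U(\omega)=\hat\omega(U)$.

(3) Let $\mu'$, $\cK'_U$ be a second set of data. By (D2), $\mu'$ is equivalent to $\mu$. After rescaling the inner products on the $\cK'_U$ we may assume that $\mu'=\mu$, and we use the same representatives $U$. By (D2) the two transforms differ by unitaries $u_U:\cK_U'\to\cK_U$. Outside one null set we therefore have
\[
\pi_U(\omega_m)v=\pi_U(\omega_m)u_Uv\qquad\text{for all }m\text{ and all }v\in\cK'_U.
\]
So $u_Uv=v$ in $\Sph(U)$.

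(4) We use the decomposition in (1). Let $\Omega_n$ be a measurable hull of $\{x\mid\dim\Sph(U_x)\le n\}$. Let $q_n\in L^\infty(\Omega,\mu)$ be its indicator function, and let $z_n$ be the central support of $q_n$ in $R$. By hypothesis, $\sup_nz_n=1$.

Suppose that $y_0,\dots,y_n\in R$ satisfy $y_iy_j^*=\delta_{ij}f$ for a projection $f$. Each $y_i\Xi$ lies in $\Sph(X)$, so it has components $(y_i\Xi)_x\in\Sph(U_x)$. The linear relations among these $n+1$ components can be tested on the $\omega_m$, so they form a measurable field of subspaces of $\mathbb C^{n+1}$. This field is non-zero almost everywhere on $\Omega_n$. Choosing a measurable unit section, we get $c_i\in L^\infty(\Omega,\mu)$ with
\[
\sum_i|c_i|^2=q_n,\qquad\sum_ic_iy_i\Xi(\omega)=0\quad(\omega\in\cD).
\]
As $\Xi$ is cyclic, $\sum_ic_iy_i=0$. Multiplying by $y_j^*$ on the right gives $c_jf=0$ for all $j$, so $q_nf=0$. The same argument applies to $uy_0,\dots,uy_n$ for any unitary $u\in R$, and gives $q_nufu^*=0$. Hence $z_nf=0$.

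Thus $Rz_n$ does not contain $n+1$ non-zero, mutually orthogonal, equivalent projections. It is therefore of type~I, and so are $R$ and $R'$. If all dimensions are at most one, then $z_1=1$ and $R$ is Abelian. The last claim follows from $0\neq\cK_U\subseteq\Sph(U)$.
\end{proof}

\begin{rmk}
The proof applies to every corepresentation with a cyclic spherical generalized vector in place of $(X,\Xi)$. This is the analogue of the Bochner--Schwartz--Godement theorem for bi-invariant positive definite distributions. The multiplicity one statement in (4) is the analogue of Thomas' criterion \cite{Tho}.
\end{rmk}

\subsection*{Compact subgroups and idempotent states}

Suppose now that $\varphi$ is semi-finite on the coideal $Q$. We use case (W) with $\theta=\varphi|_Q$. Let $P$ be the projection of $\cH$ onto the closure of $\Lambda(\fn_\varphi\cap Q)$, which we identify with $L^2(Q)$. This space is invariant under the slices of $W^*$, so $P\in\hat M'$ and $X$ is the restriction of $W$. Moreover $\cI\subseteq\cJ$, and $\Xi=P\xi$ on $\cI$. Put
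\[
p=\hat JP\hat J\in\hat M,\qquad\hat N=p\hat Mp.
\]
The commutant $\pi_X(M_*)'=P\hat M'P$ is anti-isomorphic to $\hat N$. So $X$ is of type~I if and only if $\hat N$ is.

The main examples come from idempotent states $\phi$ on the universal C$^*$-algebra $M_u$, such as the Haar state of a compact quantum subgroup. Recall that $M_*$ is an ideal in $M_u^*$ and that each $\pi_U$ extends to a contractive representation of $M_u^*$ \cite{KusUni}. So $\pi_U(\phi)$ is a projection. Its range $\cH_U^\phi$ is the space of invariant vectors. Define maps $E^r,E^l$ on $M$ by $\omega E^r=\omega*\phi$ and $\omega E^l=\phi*\omega$. By \cite{SS}, they are normal conditional expectations that preserve both Haar weights; in particular they are faithful. Thus $Q=E^r(M)$ is a coideal on which $\varphi$ is semi-finite, and $\Lambda E^r=P\Lambda$.

\begin{lem}\label{LemP}
Let $Q$ come from an idempotent state $\phi$. Then $p=\lambda(\phi)$, and $p$ lies in the centralizer of $\hat\varphi$. Separability is not needed.
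\end{lem}

\begin{proof}
Put $p_0=\lambda(\phi)$. For $\omega\in\cI$ we have $\omega*\phi\in\cI$ and $\xi(\omega*\phi)=P\xi(\omega)$. Since $\lambda(\cI)$ is a core, $\hat\Lambda(yp_0)=P\hat\Lambda(y)$ for all $y\in\fn_{\hat\varphi}$. The self-adjoint unitary $u=2p_0-1$ therefore satisfies $\fn_{\hat\varphi}u=\fn_{\hat\varphi}$ and $\|\hat\Lambda(yu)\|=\|\hat\Lambda(y)\|$. Hence $\hat\varphi(u\,\cdot\,u)=\hat\varphi$, and $p_0$ is in the centralizer. Now (\ref{EqnRight}) gives $P=\hat Jp_0\hat J$.
\end{proof}

\begin{thm}\label{ThmExplicit}
Suppose that $\varphi$ is semi-finite on $Q$ and that $\hat N$ is of type {\rm I}. Let $\mu$ be as in Theorem~{\rm\ref{ThmPG}(2)}.
\begin{enumerate}
\item There are measurable fields of projections $p_U$ and of positive non-singular self-adjoint operators $D_U$ on $\cH_U$, and unitary identifications $\cK_U=p_U\cH_U$, such that
\[
\cF\Xi(\omega)=\int^\oplus\overline{\pi_U(\omega)D_U^{-1}}\,\Big|_{p_U\cH_U}\,d\mu(U),\qquad\omega\in\cI.
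\]
\item Let $Q$ come from an idempotent state $\phi$. For almost all $U$ we have $p_U\cH_U=\cH_U^\phi$, and this space reduces $D_U$. In particular the multiplicity of $U$ is $\dim\cH_U^\phi$. Moreover, $\cF$ maps the bi-invariant part $pP\cH$ onto $\int^\oplus B_2(\cH_U^\phi)\,d\mu(U)$.
\item If $\hat M$ is of type {\rm I}, one may take for $\mu$, $D_U$ and $\cF$ the restrictions of Desmedt's Plancherel measure, Duflo--Moore operators and Plancherel transform.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We follow the method of \cite[Section 3.4]{Des}. Let $z$ be the common central support of $p$ and $P$. Then
\[
\hat Mz\simeq\pi_X(M_*)''\simeq\int^\oplus B(\cH_U)\,d\mu(U),
\]
and $\lambda(\omega)z$ corresponds to $(\pi_U(\omega))_U$. Write $p=\int^\oplus p_U\,d\mu(U)$; almost every $p_U$ is non-zero.

By the Pedersen--Takesaki theorem, the restriction of $\hat\varphi$ to $\hat Mz$ has a density $\int^\oplus D_U^{-2}d\mu(U)$ with respect to the trace $\int{\rm Tr}\,d\mu$. Hence
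\[
\hat\Lambda(y)\mapsto\big(\overline{y_UD_U^{-1}}\big)_U
\]
extends to a unitary from $z\cH$ onto $\int^\oplus B_2(\cH_U)\,d\mu(U)$. It turns $\hat Mz$ into left multiplications and $\hat J$ into the adjoint map. So it turns $P=\hat Jp\hat J$ into right multiplication by $(p_U)_U$. Its restriction to $P\cH$ is therefore a central decomposition of $X$ with multiplicity spaces $p_U\cH_U$, and by (D2) we may identify it with $\cF$. The formula follows from $\Xi(\omega)=P\hat\Lambda(\lambda(\omega))$.

(2) By Lemma \ref{LemP}, $\pi_U(\omega)p_U=\pi_U(\omega*\phi)=\pi_U(\omega)\pi_U(\phi)$ for all $\omega$ in a countable dense set and almost all $U$. So $p_U=\pi_U(\phi)$. Since $p$ is in the centralizer, $p_U$ commutes with $D_U$ almost everywhere. The last claim holds because $p$ acts by left multiplication.

(3) Desmedt's data \cite[Theorem 3.4.1]{Des} are those of (1) for $Q=M$. In that decomposition $z$ is the indicator function of $\{U\mid p_U\neq0\}$. Restricting to this set gives the objects used in (1).
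\end{proof}

\begin{rmk}
For a compact subgroup of a unimodular quantum group, $p$ and $P$ are the projections $P_\gamma$ and $P_\beta$ of \cite{Cas}. The $W$-invariant subspace generated by $pP\cH$ is $P\cH$. So Theorems \ref{ThmPG}(2) and \ref{ThmExplicit} contain all parts of \cite[Theorem 7.1]{Cas}.
\end{rmk}

We call $(M,\phi)$ a Gelfand pair if $\phi*M_**\phi$ is commutative, or equivalently if $\hat N$ is Abelian. Such pairs need no further hypothesis.

\begin{cor}\label{CorGelfand}
Let $\phi$ be an idempotent state on a locally compact quantum group, whose predual need not be separable. Put $E=E^lE^r$.
\begin{enumerate}
\item $\hat\varphi$ is a trace on $\hat N$ if and only if $(M,\Delta)$ is unimodular and $E\tau_t=E$ for all $t$. In particular, Gelfand pairs are unimodular.
\item Let $(M,\phi)$ be a Gelfand pair. Let $Z$ be the space of irreducible $U$ that are weakly contained in $W$ and have $\cH_U^\phi\neq0$. For $U\in Z$, the space $\cH_U^\phi$ is spanned by one unit vector $v_U$. There is a Radon measure $\mu$ on $Z$ such that
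\[
\xi(\omega)\mapsto\big(\langle\pi_U(\omega)v_U,v_U\rangle\big)_{U\in Z},\qquad\omega\in\phi*\cI*\phi,
\]
extends to a unitary from $pP\cH$ onto $L^2(Z,\mu)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By Lemma \ref{LemP}, the restriction of $\hat\varphi$ to $\hat N$ is n.s.f.\ with modular group $\hat\sigma|_{\hat N}$. The elements $\lambda(\omega E)=p\lambda(\omega)p$ are $\sigma$-weakly dense in $\hat N$. So by (\ref{EqnDual}), the weight is a trace if and only if
\[
E(\delta^{-it}\tau_{-t}(x))=E(x),\qquad x\in M,\ t\in\mathbb R.
\]
For $x=1$ this gives $E(2-\delta^{it}-\delta^{-it})=0$. Since $E$ is faithful, $\delta=1$, and the condition becomes $E\tau_{-t}=E$. The converse is clear.

(2) Let $\hat M_c$ be the norm closure of $\lambda(M_*)$. The projection $p$ is a multiplier of $\hat M_c$, so $p\hat M_cp$ is a commutative hereditary subalgebra. Its irreducible representations are the restrictions of the $\pi_U$ to $\cH_U^\phi$ with $U\in Z$. Hence $\dim\cH_U^\phi=1$ and $p\hat M_cp=C_0(Z)$.

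For $\omega\in\cI$ we have $\phi*\omega*\phi\in\cI$ and $\hat\Lambda(p\lambda(\omega)p)=pP\xi(\omega)$. So the lower semi-continuous weight $\hat\varphi$ is densely defined on $C_0(Z)$, and is therefore given by a Radon measure $\mu$. Its GNS-space is $pP\cH$, in which the vectors $pP\xi(\omega)$ are dense.
\end{proof}

\section{Examples}\label{SectEx}

\subsection*{Lie groups}

Let $M=L^\infty(G)$ for a second countable Lie group $G$, and let $H$ be a closed subgroup. Write $\Phi=\rho\,dg$, so that $\rho$ is the rho-function of the quasi-invariant measure $\theta$. Then $C_c(G)\subseteq\cJ$, and
\[
\Xi(f)(gH)=\int_Hf(gh)\rho(gh)^{-1/2}\,dh,\qquad\chi=\Delta_H/\Delta_G,
\]
where $\Delta_G$ and $\Delta_H$ are the modular functions.

A parametrix for a high power of a Laplacian gives $\delta_e=d*f_1+f_2$, with $d$ in the enveloping algebra and $f_1,f_2\in C_c(G)$. Then $f=(f*d)*f_1+f*f_2$ for $f\in C_c^\infty(G)$. So $f_1$ and $f_2$ generate a test space that contains $C_c^\infty(G)$.

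On $C_c^\infty(G)$, an element $v\in\Sph(U)$ agrees with the distribution vector $\pi_U(d)v(f_1)+v(f_2)$. This restriction determines $v$, because $\pi_U(f)v(f_i)=v(f*f_i)$. By (\ref{EqnSemiInv}), $\Sph(U)$ is thus a space of distribution vectors on which $H$ acts by $\chi^{1/2}$. Theorem \ref{ThmPG} becomes Penney's theorem for $L^2(G/H)$.

One cannot expect the components to be continuous on all of $\cJ$. Take $SL(2,\mathbb R)/SL(2,\mathbb Z)$ in case (W). The map $\Xi$ sends $\cJ$, which is complete in the graph norm, onto $L^2(Q)$. A continuous spherical generalized vector on $\cJ$ is therefore a bounded intertwiner, and these only detect the discrete spectrum.

\subsection*{Duals of groups}

Let $M=L(\Gamma)$ for a second countable locally compact group $\Gamma$. Let $Q=L(\Gamma_0)$ for a closed subgroup $\Gamma_0$, with its Plancherel weight. Identify $\omega\in M_*$ with the function $g\mapsto\omega(\lambda_g^*)$ in the Fourier algebra. Then $\Xi(\omega)=\omega|_{\Gamma_0}$, and the irreducible corepresentations are the points $g\in\Gamma$.

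Given $g$, choose $\omega_0\in\cD$ with $\omega_0(g)=1$. Every generalized vector satisfies $v(\omega)=v(\omega_0*\omega)=\omega(g)v(\omega_0)$, so it is an ordinary vector. By regularity of the Fourier algebra, $\Sph(g)$ is non-zero exactly for $g\in\Gamma_0$. The measure $\mu$ is the Haar measure of $\Gamma_0$. Unless $\Gamma_0$ is open, it is singular with respect to the Plancherel measure of $M$. So Theorem \ref{ThmPG} cannot in general be obtained by restricting Desmedt's transform.

\subsection*{Deformations of $SU(2)$ and $SL(2,\mathbb C)$}

The Haar state is finite on every coideal of a compact quantum group. So Theorem \ref{ThmExplicit}(1) applies to all Podle\'s spheres in $SU_q(2)$, which carry the spherical elements of \cite{Koo}.

The quantum Lorentz group is unimodular and contains the discrete dual of $SU_q(2)$ as a closed quantum subgroup. For $0<q<1$ this subgroup is neither compact nor unimodular. Here Theorem \ref{ThmPG} applies with $\chi=\delta_1^{-1}\neq1$.

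\end{document}
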